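# A quasi-polynomial bound for least-squares partial matching under translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many different optimal partial matchings arise when one point set is translated over another, and how fast can the best translation be found? For squared Euclidean costs, the best known bounds for both questions were superexponential in the size of the matching. We prove quasi-polynomial bounds for both, in every fixed dimension and with outliers on both sides. They follow from a general theorem on valuated matroids. For every other finite exponent $p$, including the earth mover's distance, we show that the number of optimal matchings can be superpolynomial. Finally, we prove a subexponential upper bound for arbitrary parametric assignment problems, and hence for shadows of the Birkhoff polytope.

## 1. Introduction

Let $A,B\subset\mathbb R^d$ with $|A|=m\le |B|=n$, let $2\le k\le m$, and let $1\le p<\infty$. A *$k$-matching* is a set $M$ of $k$ disjoint pairs in $A\times B$. Its cost at the translation $t\in\mathbb R^d$ is
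$$\sum_{(a,b)\in M}\|a+t-b\|^p .$$
The *matching diagram* subdivides $\mathbb R^d$ according to which matching is optimal.

Let $N_p(A,B,k)$ be the least size of a family of $k$-matchings that contains an optimal one for every $t$. The diagram has at least $N_p$ faces. For $p=2$ it is a convex subdivision with exactly $N_2$ full-dimensional cells.

### Previous results

For $p=d=2$ and $k=m$, Rote [13] showed that a line meets at most $m(n-m)+1$ cells, and raised the question of whether the whole diagram has polynomial size. Ben-Avraham, Henze, Jaume, Keszegh, Raz, Sharir and Tubis [3] proved the best bounds known so far in this case:

- The diagram has size $O(n^2m^{3.5}(e\ln m+e)^m)$.
- It can have size $\Omega(m^2(n-m)^2)$.
- An optimal translation can be found in time $O(n^3m^{7.5}(e\ln m+e)^m)$.

Agarwal, Kaplan, Kipper, Mulzer, Rote, Sharir and Xiao [1] asked, for general $k$ and every $p<\infty$, whether the diagram has polynomial size and whether the optimum can be found in polynomial time. They gave $(1+\varepsilon)$-approximations.

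Polynomial bounds are known for bottleneck matching [10]. They were recently obtained for perfect least-squares matching under planar rotations [4], in a paper that lists the translation problem as still open.

For assignment problems on $\nu+\nu$ vertices with arbitrary affine costs in one parameter, the corresponding quantity is the largest number of vertices of a planar projection (a *shadow*) of the Birkhoff polytope. It is known to lie between $2^{\Omega(\log^2\nu)}$ and $2^{O(\nu)}$; see Hrubeš and Yehudayoff [11].

### New results

Logarithms are to base 2.

**Theorem 1.** For all $A,B\subset \mathbb R^d$,
$$N_2(A,B,k)\le (mn)^{2d}\,2^{O(d\log^5k)} .$$
For $d=2$ and $k=m$, we have $N_2\le n^2\,2^{O(\log^5 m)}$. For fixed $d$, an exactly optimal translation and $k$-matching can be computed deterministically in time $n^{O(1)}2^{O(\log^5k)}$.

The time is counted in arithmetic operations. For rational inputs, all numbers involved have polynomial bit length. So in fixed dimension the problem is not NP-hard unless NP has quasi-polynomial algorithms.

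Theorem 1 follows from a statement with no geometry in it. For $z\in\mathbb R^E$, let $\operatorname{ord}(z)$ be the list of the signs of all differences $z_i-z_j$. For a valuated matroid $\omega$ on $E$, let $S_\omega(u)$ be the basis $X$ that maximizes $\omega(X)+\sum_{i\in X}u_i$. Definitions and the tie-breaking rule are given in Section 2.

**Theorem 2.** Let $\omega$ be a valuated matroid on $\nu\ge4$ elements, and let $P\subseteq\mathbb R^E$. Suppose that for each $w\in P$, the map $u\mapsto\operatorname{ord}(u-w)$ takes at most $K$ values on $P$. Then $S_\omega$ takes at most $5K^{O(\log^4\nu)}$ values on $P$. In particular, it takes at most $2^{O(d\log^5\nu)}$ values on any $d$-dimensional affine subspace.

For every other finite exponent, the question of [1] on the size of the diagram has a negative answer.

**Theorem 3.** For every $p\in[1,\infty)\setminus\{2\}$ and infinitely many $n$, there are $n$-point sets $A,B\subset\mathbb R^2$ with $N_p(A,B,n)\ge n^{\Omega(\log n)}$. This holds even when translations are restricted to a line.

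The number of optimal matchings is nevertheless subexponential.

**Theorem 4.** Suppose the edge costs of an assignment problem on $\nu+\nu$ vertices are affine functions of $d$ parameters. Then some family of $2^{O(d\sqrt\nu\log^2\nu)}$ perfect matchings contains an optimum for every parameter value. In particular, every shadow of the Birkhoff polytope has at most $2^{O(\sqrt\nu\log^2\nu)}$ vertices. Also, $N_p(A,B,k)\le2^{O(\sqrt n\log^2n)}$ for fixed $d$ and fixed rational $p$.

We do not settle whether $N_2$ is polynomial.

### The idea behind Theorem 2

Take two random weight vectors $u,w$, and split the ground set at the median of $u-w$. When we pass from $w$ to $u$, the optimal basis moves some number of elements from the lower half to the upper half.

If this number is typically large, then $\operatorname{ord}(u-w)$ is correlated with the optimal basis at $u$. Learning it reduces our uncertainty about that basis. If the number is typically small, then the exchange axiom lets us solve the two halves independently with few errors.

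An energy-increment argument, in the style of regularity lemmas [8], combines the two cases. The use of the order of $u-w$ goes back to Rote's bound for lines.

We will use the standard fact that $h$ affine functions on $\mathbb R^d$ have at most $(2h+1)^d$ sign patterns.

## 2. Proof of Theorem 2

### 2.1 Splitting a valuated matroid

A *valuated matroid* [6, 12] on a finite set $E$ is a function $\omega:2^E\to\mathbb R\cup\{-\infty\}$ with two properties.

- It is finite exactly on a nonempty family of sets of equal size, called *bases*.
- For all bases $X,Y$ and every $i\in X\setminus Y$, there is $j\in Y\setminus X$ with
$$\omega(X-i+j)+\omega(Y+i-j)\ge\omega(X)+\omega(Y).$$

It follows directly from the definition that the dual $X\mapsto\omega(E\setminus X)$ is a valuated matroid. So is the minor $X\mapsto\omega(X\cup(T\setminus F))$ on $F$, for any $F\subseteq E$ and any basis $T$.

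Write $u(X)=\sum_{i\in X}u_i$. To break ties, fix $\tau\in\mathbb R^E$ with distinct subset sums, and compare the pairs
$$\operatorname{val}_u(X)=\big(\omega(X)+u(X),\ \tau(X)\big)$$
lexicographically. Let $S_\omega(u)$ be the unique best basis. For $X,Y,i,j$ as in the exchange property, and any weights $u,w$,

$$(u-w)_j\ge(u-w)_i\ \Longrightarrow\ \operatorname{val}_u(X-i+j)+\operatorname{val}_w(Y+i-j)\ge\operatorname{val}_u(X)+\operatorname{val}_w(Y).\tag{1}$$

**Lemma 5.** Let $E=L\sqcup U$, where $(u-w)_i\le(u-w)_j$ for all $i\in L$ and $j\in U$. Put $S=S_\omega(u)$ and $T=S_\omega(w)$. Let $X$ be the best basis for $u$ among those that agree with $T$ on $U$. Let $Y$ be the best basis for $u$ among those that agree with $T$ on $L$. Then
$$\big|S\,\triangle\,\big((X\cap L)\cup(Y\cap U)\big)\big|=2\big(|S\cap U|-|T\cap U|\big).$$

*Proof.* Adding a constant to all coordinates of $w$ does not change $T$. So we may assume that $u\le w$ on $L$ and $u\ge w$ on $U$. Let $r=\min(u,w)$ coordinatewise, and let $R=S_\omega(r)$.

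Suppose $i\in(S\setminus R)\cap L$. Then $(u-r)_j\ge0=(u-r)_i$ for every $j$. So (1), applied to $S,R$ with weights $u,r$, contradicts the strict optimality of $S$ and $R$. Hence $S\cap L\subseteq R$. The same argument with $w$ in place of $u$ gives $T\cap U\subseteq R$.

Now suppose $i\in(R\setminus X)\cap L$, and let $j\in X\setminus R$ be its exchange partner. Since $X\cap U=T\cap U\subseteq R$, we have $j\in L$. Thus $X+i-j$ still agrees with $T$ on $U$, and $(r-u)_i=(r-u)_j=0$. So (1), applied to $R,X$ with weights $r,u$, contradicts the choice of $R$ and $X$. Therefore
$$S\cap L\subseteq R\cap L\subseteq X\cap L.$$

Apply this conclusion to the dual of $\omega$, with $-u,-w,-\tau$ and with $L$ and $U$ interchanged. It gives $Y\cap U\subseteq S\cap U$.

Finally, $|X\cap L|=|T\cap L|$, $|Y\cap U|=|T\cap U|$ and $|S|=|T|$. Hence $(X\cap L)\setminus S$ and $(S\cap U)\setminus Y$ both have size $|S\cap U|-|T\cap U|$. ∎

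### 2.2 A measure of uncertainty

Let $\nu=|E|\ge4$ and $\theta=1/\log\nu\le1/2$. For $x\in[0,1]$ put
$$v(x)=x(1-x)+1/\nu,\qquad \varphi(x)=v(x)^{1-\theta}.$$

Let $Q$ be a nonempty finite set of weight vectors, let $u$ be uniform in $Q$, and let $D$ map $Q$ to subsets of $E$. Define
$$x_i(Q)=\Pr[i\in D(u)],\qquad V(D,Q)=\sum_i x_i(Q)\big(1-x_i(Q)\big),\qquad \Phi(D,Q)=\sum_i\varphi(x_i(Q)).$$
When $Q$ is partitioned, $Q'$ denotes the random part containing $u$.

**Lemma 6.** Write $V=V(D,Q)$ and $\Phi=\Phi(D,Q)$.

(a) $V+1\le\Phi\le2(V+1)$.

(b) Every fixed set $X$ satisfies $\mathbb E|D(u)\triangle X|\ge V$. The *majority set* $X=\{i:x_i(Q)>1/2\}$ satisfies $\mathbb E|D(u)\triangle X|\le2V$.

(c) Every other map $D'$ satisfies $\Phi(D',Q)\le\Phi+2\,\mathbb E|D(u)\triangle D'(u)|$.

(d) For a partition of $Q$, let $G=\sum_i\mathbb E|x_i(Q')-x_i(Q)|$. Then
$$\mathbb E\,\Phi(D,Q')\le\Phi-\frac{\theta G^2}{12\Phi}.$$

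*Proof.* Since $1/\nu\le v\le1$, we have $1\le v^{-\theta}\le2$. So $v\le\varphi\le2v$, which gives (a), and $|\varphi'|\le2$, which gives (c). Part (b) follows from $x(1-x)\le\min(x,1-x)\le2x(1-x)$.

For (d), we use $2v\ge4\theta x(1-x)$ to obtain
$$-\varphi''=(1-\theta)\,v^{-1-\theta}\big(\theta(1-2x)^2+2v\big)\ge\frac{\theta}{2v}.$$
As $v$ is 1-Lipschitz, Taylor's theorem gives
$$\varphi(y)\le\varphi(x)+\varphi'(x)(y-x)-\frac\theta4\cdot\frac{(y-x)^2}{v(x)+|y-x|}.$$

Take $x=x_i(Q)$ and $y=x_i(Q')$, so that $\mathbb Ey=x$. Let $g_i=\mathbb E|y-x|$. Since $y\in[0,1]$, convexity gives $g_i\le2x(1-x)\le2v(x)$. By Cauchy–Schwarz,
$$\varphi(x)-\mathbb E\varphi(y)\ge\frac\theta4\cdot\frac{g_i^2}{v(x)+g_i}\ge\frac{\theta}{12}\cdot\frac{g_i^2}{\varphi(x)}.$$
Sum over $i$ and apply Cauchy–Schwarz once more. ∎

### 2.3 Predicting the optimal basis

A *model of level $\ell$* is a map of the form
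$$D(u)=\bigcup_F S_{\omega_F}(u|_F).$$
Here $F$ ranges over the blocks of a partition of $E$ into sets of size at most $2^\ell$, and each $\omega_F$ is a valuated matroid on $F$.

Let $P$ and $K$ be as in Theorem 2. For $0<\varepsilon<1$ put
$$\gamma=\frac{\theta\varepsilon^2}{48},\qquad \alpha(\ell,s)=(1+2\varepsilon)^\ell\big(\ell\varepsilon+2(1-\gamma)^s\big).$$

**Lemma 7.** Let $D$ be a model of level $\ell$, let $Q\subseteq P$ be finite and nonempty, and let $s\ge0$ be an integer. There is a map $\widehat D:Q\to2^E$ with at most $K^{\ell+s}$ values such that
$$\mathbb E|D(u)\triangle\widehat D(u)|\le \alpha(\ell,s)\,\Phi(D,Q).$$

*Proof.* We use induction on $\ell+s$. A valuated matroid on one element has only one basis. So if $\ell=0$, then $D$ is constant and we take $\widehat D=D$. If $s=0$, take the majority set and use Lemma 6(a,b).

Now let $\ell,s\ge1$. Write $\Phi=\Phi(D,Q)$ and $x_i=x_i(Q)$. For $w\in Q$, let $\Pi_w$ be the partition of $Q$ according to $\operatorname{ord}(u-w)$. It has at most $K$ parts. Let $G(w)$ be the quantity $G$ of Lemma 6(d) for this partition.

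**Case 1: $G(w)\ge\varepsilon\Phi/2$ for some $w\in Q$.**

By Lemma 6(d), the parts of $\Pi_w$ satisfy $\mathbb E\,\Phi(D,Q')\le(1-\gamma)\Phi$. Apply the induction hypothesis for $(\ell,s-1)$ on each part. The combined map has at most $K^{\ell+s}$ values. Its expected error is at most
$$\alpha(\ell,s-1)(1-\gamma)\Phi\le\alpha(\ell,s)\Phi.$$

**Case 2: $G(w)<\varepsilon\Phi/2$ for all $w\in Q$.**

For $u,w\in Q$, sort each block by $u-w$, breaking ties by a fixed order on $E$. Cut each block in the middle into a lower and an upper half, each of size at most $2^{\ell-1}$. Let $U(u,w)$ be the union of the upper halves.

On each half of a block $F$, take the minor of $\omega_F$ obtained by fixing the other half to agree with $D(w)$. These minors form a model $D_{w,Q'}$ of level $\ell-1$. It depends only on $w$ and on the part $Q'$ of $\Pi_w$ that contains $u$.

Let $D_i(u)$ be the indicator of $i\in D(u)$. Lemma 5, applied in every block, gives
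$$|D(u)\triangle D_{w,Q'}(u)|=2\sum_{i\in U(u,w)}\big(D_i(u)-x_i\big)+2\sum_{i\in U(u,w)}\big(x_i-D_i(w)\big).\tag{2}$$

Let $u,w$ be independent and uniform in $Q$. For fixed $w$, the set $U(u,w)$ is constant on each part of $\Pi_w$. Hence
$$\mathbb E_u\sum_{i\in U(u,w)}\big(D_i(u)-x_i\big)\le\sum_i\mathbb E\max\big(x_i(Q')-x_i,\,0\big)=\frac{G(w)}2<\frac{\varepsilon\Phi}4 .$$
For fixed $u$, the set $U(u,w)$ is likewise constant as $w$ ranges over a part of $\Pi_u$, because $\operatorname{ord}(w-u)$ determines $\operatorname{ord}(u-w)$. So the second sum in (2) has expectation at most $G(u)/2<\varepsilon\Phi/4$.

Thus (2) has expectation at most $\varepsilon\Phi$, and we can fix a $w$ with
$$\mathbb E_u|D(u)\triangle D_{w,Q'}(u)|\le\varepsilon\Phi .$$
Apply Lemma 6(c) on each part of $\Pi_w$, and then Lemma 6(d):
$$\mathbb E\,\Phi(D_{w,Q'},Q')\le\mathbb E\,\Phi(D,Q')+2\varepsilon\Phi\le(1+2\varepsilon)\Phi .$$

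Now apply the induction hypothesis for $(\ell-1,s)$ to $D_{w,Q'}$ on each part $Q'$. The combined map has at most $K^{\ell+s}$ values. By the triangle inequality, its expected distance from $D$ is at most
$$\varepsilon\Phi+\alpha(\ell-1,s)(1+2\varepsilon)\Phi\le\alpha(\ell,s)\Phi.\qquad∎$$

### 2.4 From prediction to counting

Write $S=S_\omega$. Keep one weight vector of $P$ for each value of $S$, so that $P$ is finite and $S$ is injective on it. Set
$$h=\lceil\log\nu\rceil,\qquad\varepsilon=\frac1{32h},\qquad s=\Big\lceil\frac{\ln64}{\gamma}\Big\rceil=O(\log^3\nu).$$
Then $S$ is a model of level $h$, and $\alpha(h,s)\le2(\frac1{32}+\frac1{32})=\frac18$.

Given a nonempty $Q\subseteq P$, apply Lemma 7 to $S$ and partition $Q$ into the fibers of $\widehat D$. There are at most $K^{h+s}$ fibers. By Lemma 6(b) on each fiber, followed by Lemma 6(a),
$$\mathbb E\,V(S,Q')\le\mathbb E|S(u)\triangle\widehat D(u)|\le\frac{\Phi(S,Q)}8\le\frac{V(S,Q)+1}4 .$$

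Start with $Q=P$, where $V\le\nu/4$, and refine every part in this way for $h$ rounds. The resulting partition of $P$ has at most $K^{h(h+s)}$ parts, and it satisfies
$$\mathbb E\,V(S,Q')\le\frac13+\frac{\nu}{4^{h+1}}\le\frac13+\frac1{16}<\frac25 .$$

By Lemma 6(b), the expected distance between $S(u)$ and the majority set of its part is less than $4/5$. This distance is an integer, so it is zero for at least one fifth of all $u\in P$. Since $S$ is injective, each part contains at most one such $u$. Therefore
$$|P|\le5K^{h(h+s)}=5K^{O(\log^4\nu)} .$$

On a $d$-dimensional affine subspace, $\operatorname{ord}(u-w)$ is a sign pattern of $\binom\nu2$ affine functions. So we may take $K=\nu^{2d}$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Number the pairs in $A\times B$ as $e=1,\dots,mn$. For $e=(a,b)$ put
$$c_e(t)=\|a+t-b\|^2=\|a-b\|^2+2\langle t,a\rangle-2\langle t,b\rangle+\|t\|^2 .$$
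Let $M(t)$ be the $k$-matching that lexicographically minimizes $\big(\sum_{e\in M}c_e(t),\ \sum_{e\in M}5^e\big)$. We bound the number of values of $M(t)$, which is at least $N_2$.

### 3.1 Reduction to Theorem 2

**Lemma 8.** If $|A|+|B|=\nu$, then $M(t)$ takes at most $2^{O(d\log^5\nu)}$ values.

*Proof.* Choose one translation for each value of $M(t)$. Add $\eta5^e$ to the cost of each pair $e$, with $\eta>0$ so small that the following hold at every chosen $t$:

- $M(t)$ is the unique optimal $k$-matching.
- The perturbed costs satisfy no nontrivial linear relation with coefficients in $\{-2,\dots,2\}$.

The second condition excludes only finitely many $\eta$, because the numbers $5^e$ satisfy no such relation.

Let $f_t(j)$ be the least perturbed cost of a $j$-matching. It is convex in $j$, since it is the cost of a minimum-cost flow of value $j$. By the second condition it is strictly convex. So there is a number $\lambda_t$ for which $k$ is the unique minimizer of $f_t(j)-\lambda_tj$.

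Let $E=A\sqcup B$. For $I\subseteq A$ and $J\subseteq B$ with $|I|=|J|$, let $\omega((A\setminus I)\cup J)$ be minus the least perturbed cost, at $t=0$, of a perfect matching between $I$ and $J$. Let $\omega=-\infty$ on all other sets.

This is the standard assignment valuation, and it is a valuated matroid. To see this, view a matching as an injection $A\to E$ that sends each point to its partner, or to itself at cost zero. Take optimal injections with images $X$ and $Y$. The alternating path that starts at $i\in X\setminus Y$ ends at some $j\in Y\setminus X$. Swapping the two injections along this path preserves their total cost, which proves the exchange property.

For a chosen $t$, define
$$u_a=2\langle t,a\rangle\quad(a\in A),\qquad u_b=2\langle t,b\rangle+\lambda_t-\|t\|^2\quad(b\in B).$$
All these vectors lie in one linear space of dimension at most $d+1$. For $X=(A\setminus I)\cup J$,
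$$\omega(X)+u(X)=u(A)+\lambda_t|I|-\big(\text{least perturbed cost at $t$ of matching $I$ to $J$}\big).$$

So $S_\omega(u)$ identifies the sets $I,J$ covered by $M(t)$. These sets determine $M(t)$, because cost differences between perfect matchings of $I$ and $J$ do not depend on $t$. The lemma now follows from Theorem 2. ∎

### 3.2 Dependence on $k$

Order the pairs lexicographically by $(c_e(t),e)$. The differences $c_e-c_{e'}$ are affine in $t$, so at most $(mn)^{2d}$ orders occur. Fix one of them.

Build a matching greedily in this order, stopping when it has $2k$ pairs or is maximal. Let $W$ be its set of endpoints, so $|W|\le4k$. For any $t$ with this order and any $e\in M(t)$, the following hold.

- *The pair $e$ meets $W$.* Otherwise the greedy matching has $2k$ pairs, all earlier than $e$. At most $2k-2$ of them meet $M(t)-e$, so one of them could replace $e$.
- *The pair $e$ is among the first $k$ pairs at each of its endpoints.* Otherwise one of those $k$ pairs avoids $M(t)-e$ and could replace $e$.

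So all these matchings $M(t)$ lie in one set of at most $4k(k+1)$ points. Apply Lemma 8 to that set, keeping the tie-breaking weights. In total, $M(t)$ takes at most
$$N=(mn)^{2d}\,2^{O(d\log^5k)}$$
values.

For $d=2$ and $k=m$, it is shown in [3, Section 3] that the plane has a subdivision of complexity $O(n^2m^4)$ in whose regions the $m$ nearest neighbors in $B$ of every point of $A+t$ are fixed. For generic $t$, an optimal matching uses only these neighbors. Applying Lemma 8 to at most $m+m^2$ points in each region gives $N_2\le n^22^{O(\log^5m)}$.

### 3.3 The algorithm

We use envelope refinement in the manner of Eisner and Severance [7]. Let
$$g_M(t)=\sum_{e\in M}c_e(t)-k\|t\|^2,\qquad g=\min_Mg_M.$$
Each $g_M$ is affine, so $g$ is concave. The best translation for a fixed $M$ is the mean of $b-a$ over its pairs. It lies in any box $\Delta$ that contains $B-A$.

Maintain a list $\mathcal L$, initially $\{M(0)\}$, and repeat the following steps.

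1. For each $M\in\mathcal L$, compute the vertices of the polytope
$$\Delta_M=\{t\in\Delta: g_M(t)\le g_{M'}(t)\text{ for all }M'\in\mathcal L\}.$$
2. At each such vertex $t$, compute $M(t)$ by a minimum-cost flow algorithm.
3. If some $M(t)$ is not in $\mathcal L$, add it. Otherwise stop.

There are at most $N$ iterations. For fixed $d$, each takes $(nN)^{O(1)}$ operations.

At termination, the nonnegative convex function $g_M-g$ vanishes at the vertices of $\Delta_M$, and hence on all of $\Delta_M$. So $\mathcal L$ contains an optimal matching for every $t\in\Delta$. Evaluate each member of $\mathcal L$ at its own best translation and return the best one. This proves Theorem 1. ∎

## 4. Proof of Theorem 3

Gajjar and Radhakrishnan [9], building on work of Carstensen [5] and of Mulmuley and Shah, proved the following. There are planar acyclic digraphs on $\nu$ vertices, with arc weights $\alpha_e+\beta_e\lambda$, in which the length of a shortest source–sink path has $N=\nu^{\Omega(\log\nu)}$ linear pieces as a function of $\lambda$.

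Choose $\lambda_1,\dots,\lambda_N$ in the interiors of these pieces. No path is shortest at two of these values.

**Step 1: a flow problem on a grid.** Let $\Delta$ be the maximum degree. Replace each vertex of degree greater than 3 by a path, and attach its arcs to distinct path vertices in their cyclic order. The result is planar and has maximum degree at most 3.

Give each new edge an arbitrary orientation, weight zero, and flow range $[-\Delta,\Delta]$. Give the original arcs the range $[0,1]$. Require one unit of flow from a vertex representing the source to a vertex representing the sink. Since the original graph is acyclic, feasible integer flows correspond bijectively to its source–sink paths.

This graph has a crossing-free drawing along the lines of a grid of polynomial size [15]. Refine the grid and insert small detours so that every edge contains both a leftward and a rightward step. Scale so that steps have length 2. Regard each step $s$ as an arc, with the flow range $[l_s,u_s]$ of the edge containing it.

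**Step 2: flows as matchings.** Put $u_s-l_s$ points of $A$ at the midpoint of each step $s$. Points may coincide for now. We encode a flow value $x_s$ by sending $x_s-l_s$ of these points to the head of $s$ and the other $u_s-x_s$ to its tail.

The number of points sent to a grid vertex is a constant plus its net inflow. It is therefore the same for all feasible flows. Put that many points of $B$ at the vertex. Then $|A|=|B|=n=\nu^{O(1)}$.

The perfect matchings that use only pairs at distance 1 are exactly the encodings of feasible integer flows. All other pairs have distance at least $\sqrt5$. So there is $\rho>0$ with the following property: if every point is moved by at most $\rho$, and $\|t\|\le\rho$, then every optimal perfect matching encodes a feasible flow.

**Step 3: installing the weights.** Let $t=(\delta\lambda,0)$, where $\lambda\in\{\lambda_1,\dots,\lambda_N\}$ and $\delta>0$ is small. For a point $a$ belonging to a step $s$ from $v$ to $w$, put
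$$d_s=\|a+t-w\|^p-\|a+t-v\|^p .$$
An encoding of a flow $x$ has cost $\sum_sx_sd_s$, plus a term independent of $x$. If $a$ is at the midpoint, then
$$d_s=-p\langle w-v,t\rangle+O(\delta^2).$$

On each original arc $e$, select one horizontal step, with $w-v=(2\sigma_e,0)$. Both signs $\sigma_e=\pm1$ are available. This step carries exactly one point of $A$. Move that point by $(\delta\xi_e,h_e)$, and put $\kappa_e=(1+h_e^2)^{p/2-1}$. For this step, Taylor expansion gives
$$d_s=-p\langle w-v,t\rangle-2p\sigma_e\delta\big((\kappa_e-1)\lambda+\kappa_e\xi_e\big)+O(\delta^2).$$

Because $p\ne2$, the number $\kappa_e-1$ takes every sufficiently small value of one sign as $h_e$ ranges over $[0,\rho/2]$. So for a small common factor $\mu>0$, we can choose $\sigma_e$ and $h_e$, and then $\xi_e$, such that
$$-2p\sigma_e(\kappa_e-1)=\mu\beta_e,\qquad-2p\sigma_e\kappa_e\xi_e=\mu\alpha_e .$$
These choices do not depend on $\delta$.

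By flow conservation, $\sum_sx_s\langle w-v,t\rangle$ is the same for all feasible flows. Hence the cost of an encoding of a path $\pi$, up to a term independent of $\pi$, is
$$\delta\mu\sum_{e\in\pi}(\alpha_e+\beta_e\lambda)+O(\delta^2).$$

For sufficiently small $\delta$, every optimal matching at $t_j=(\delta\lambda_j,0)$ therefore encodes a path that is shortest at $\lambda_j$. This conclusion rests on finitely many strict inequalities, so it survives a further small perturbation that makes all points distinct.

No matching is optimal at two of the translations $t_j$. Hence $N_p\ge N=n^{\Omega(\log n)}$. ∎

## 5. Proof of Theorem 4

The proof combines variable fixing in the style of Tardos [14] with the standard ball-growing method for finding separators.

Let $\Gamma$ be a bipartite graph with $\nu\ge2$ vertices on each side and at least one perfect matching. For a cost vector $c$, let $M(c)$ be the optimal perfect matching, with ties broken as in Section 3. For an oriented cycle $Z$, let $c(Z)$ be the alternating sum of its edge costs.

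Put $\Lambda=\log(2\nu)$ and $R=2\nu^2$, and let $s\ge\Lambda$ be an integer. Let $\mathcal F$ consist of all linear forms
$$c\mapsto\alpha\,c(Z)-\beta\,c(Z'),$$
where $Z,Z'$ are cycles of length at most $4s$ and $\alpha,\beta$ are integers in $[-R,R]$. Then $|\mathcal F|\le\nu^{O(s)}$.

**Lemma 9.** Over all cost vectors with a given sign pattern on $\mathcal F$, the matching $M(c)$ takes at most $\nu^{2\nu\Lambda^2/s}$ values.

*Proof.* We give a deterministic procedure that knows only the sign pattern and recovers $M(c)$ by asking for the partners of at most $2\nu\Lambda^2/s$ vertices. Each question has at most $\nu$ answers, so this proves the lemma.

The procedure maintains a subgraph in which the unrecovered part of $M(c)$ is a perfect matching. While this subgraph is nonempty, take a component $H$ and a breadth-first search tree of $H$. Note that $M(c)$ restricts to the optimal perfect matching of $H$.

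**Case 1: the tree has depth at most $2s$.**

Subtract vertex potentials from $c$ to obtain costs $\tilde c$ that vanish on the tree. This preserves cost differences between perfect matchings of $H$. Each non-tree edge $e$ has $\tilde c_e=c(Z_e)$, where $Z_e$ is its suitably oriented fundamental cycle. This cycle has length at most $4s$.

The sign pattern tells us whether $\tilde c=0$ on $H$. If so, the tie-breaking rule determines the matching on $H$, and we remove $H$.

Otherwise the sign pattern determines an edge $f$ that maximizes $|\tilde c_f|$. It also determines the rounded costs
$$\hat c_e=\big\lfloor R\,\tilde c_e/|\tilde c_f|\big\rfloor\big/R .$$
Take an optimal dual solution of the assignment problem on $H$ with costs $\hat c$. Its reduced costs are nonnegative, and their alternating sum on $Z_f$ is $\hat c_f=\pm1$. So some edge $e$ has reduced cost at least $1/(2\nu)$. Every perfect matching that contains $e$ is then at least $1/(2\nu)$ above the optimum for $\hat c$.

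Passing from $\hat c$ to $\tilde c/|\tilde c_f|$ increases the cost of each perfect matching by a nonnegative amount less than $\nu/R=1/(2\nu)$. Hence $e\notin M(c)$, and we delete $e$.

**Case 2: the tree has at least $2s+2$ layers.**

Either the first $s+1$ layers or the last $s+1$ layers contain at most half of the vertices of $H$. Let $W_j$ be the union of the $j$ outermost layers at that end. For some $1\le j\le s$,
$$|W_{j+1}|\le(2\nu)^{1/s}|W_j|\le(1+\Lambda/s)|W_j| .$$

Ask for the partners of all vertices in the layer $W_{j+1}\setminus W_j$. Remove these vertices and their partners. Pay for the questions by charging $\Lambda/s$ to each vertex of $W_j$. Every charged vertex has now been removed or lies in a component at most half as large as $H$.

Each step shrinks the subgraph, so the procedure terminates. Each vertex is charged at most $\Lambda$ times, so there are at most $2\nu\Lambda^2/s$ questions. ∎

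**Affine costs.** Take $s=\lceil\sqrt\nu\,\Lambda\rceil$. If the costs are affine in $d$ parameters, then $\mathcal F$ has $\nu^{O(ds)}$ sign patterns. Lemma 9 gives $2^{O(d\sqrt\nu\log^2\nu)}$ matchings in total. Every vertex of a planar shadow is the unique minimizer of some linear function on that shadow, so the case $d=2$ gives the bound for the Birkhoff polytope.

**Translations.** Add $n-k$ dummy vertices to $A$ and $m-k$ to $B$. Join each dummy at cost zero to all real vertices on the other side. This turns $k$-matching into perfect matching with $\nu=m+n-k\le 2n$.

Each form in $\mathcal F$ now becomes a linear combination of at most $8s$ functions $y_e=\|a+t-b\|^p$. If $p=p_1/p_2$ with positive integers $p_1,p_2$, then $y_e$ is defined by the polynomial conditions $y_e\ge0$ and $y_e^{2p_2}=\|a+t-b\|^{2p_1}$.

We use two standard results from [2], with $d$ fixed:

- Eliminating $O(s)$ existential variables from $O(s)$ polynomial conditions of bounded degree, with $d$ free variables, leaves $s^{O(s)}$ polynomials of degree $2^{O(s)}$.
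- Any $h$ polynomials of degree at most $D$ in $d$ variables have $(hD)^{O(1)}$ sign patterns.

Apply the first result to each form, and the second to all the resulting polynomials together. Again $\mathcal F$ has $\nu^{O(s)}$ sign patterns as $t$ varies. Lemma 9 gives $N_p\le2^{O(\sqrt n\log^2n)}$. ∎
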